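# A short proof of the stability theorem for exodromic stratifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haine, Porta and Teyssier proved that exodromic stratified ∞-topoi are stable under restriction, coarsening, gluing and noetherian products, and that their exit-path ∞-categories are functorial and inherit finiteness. We give a short proof of the whole theorem. We study all fully faithful functors Fun(C, Spaces) → 𝒳 that preserve limits and colimits, without prescribing their image. We also answer one of their questions: the Künneth formula fails without the noetherian hypothesis.

## 1. The theorem

"Category" and "topos" mean ∞-category and ∞-topos. We write $\mathcal S$ for spaces and $\mathcal S^C=\operatorname{Fun}(C,\mathcal S)$, with $C$ small. A functor is *bicontinuous* if it preserves small limits and colimits.

A subset of a poset $P$ is *open* if it is upward closed. It is *locally closed* if it has the form $Z=U\setminus V$ with $V\subset U$ open. For a functor $C\to P$ we put $C_Z=C\times_PZ$, and we call an arrow of $C$ *vertical* if it maps to an identity. *Noetherian* means that the ascending chain condition holds.

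We use the definitions of [HPT]. A *stratified topos* $(\mathcal X,P)$ is a topos with a left exact, colimit-preserving functor $s^*:\mathcal S^P\to\mathcal X$. A morphism is a geometric morphism together with a compatible map of posets. For $Z$ locally closed, $\mathcal X_Z$ is the fibre product of topoi $\mathcal X\times_{\mathcal S^P}\mathcal S^Z$, and $F|_Z$ is the pullback of $F\in\mathcal X$ to it.

An object $F$ is *constructible* if $F|_p\in\mathcal X_p$ is locally constant for every $p\in P$. The constructible objects form a full subcategory $\operatorname{Cons}_P(\mathcal X)$, which contains the image of $s^*$. Pullback along a morphism preserves constructibility. We call $(\mathcal X,P)$ *exodromic* if:

- $\operatorname{Cons}_P(\mathcal X)$ is atomically generated, that is, equivalent to some $\mathcal S^C$;
- $\operatorname{Cons}_P(\mathcal X)$ is closed under limits and colimits in $\mathcal X$;
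- $s^*$ preserves limits.

The *exit-path category* $\Pi(\mathcal X,P)$ is then the opposite of the category of atomic objects of $\operatorname{Cons}_P(\mathcal X)$. By corepresentability, it is equally the category of bicontinuous functors $\operatorname{Cons}_P(\mathcal X)\to\mathcal S$, and we use this description.

A category is *finite* if it is built from $\emptyset,[0],[1]$ by finitely many pushouts. The compact objects of $\mathrm{Cat}_\infty$ are the retracts of finite categories.

**Theorem** ([HPT, Theorem 3.0.1]). *Let $(\mathcal X,P)$ and $(\mathcal Y,Q)$ be exodromic.*

1. **Restriction.** *For $Z\subset P$ locally closed, $(\mathcal X_Z,Z)$ is exodromic and $\Pi(\mathcal X_Z,Z)\simeq\Pi(\mathcal X,P)_Z$. The functor $\Pi(\mathcal X,P)\to P$ is conservative.*

2. **Functoriality.** *For every morphism $f:(\mathcal X,P)\to(\mathcal Y,Q)$, the functor $f^*:\operatorname{Cons}_Q(\mathcal Y)\to\operatorname{Cons}_P(\mathcal X)$ is bicontinuous. It is precomposition with a functor $\Pi(\mathcal X,P)\to\Pi(\mathcal Y,Q)$.*

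3. **Coarsening.** *For every map of posets $P\to P'$, the pair $(\mathcal X,P')$ is exodromic. Moreover $\Pi(\mathcal X,P')\simeq\Pi(\mathcal X,P)[W^{-1}]$, where $W$ consists of the arrows that are vertical over $P'$.*

4. **Van Kampen.** *Let $(\mathcal X_a,P_a)_{a\in A}$ be a small diagram of exodromic stratified topoi. Let $(\mathcal X_\infty,P_\infty)$ be a cone under it for which pullback gives equivalences*
$$\mathcal X_\infty\simeq\lim\mathcal X_a,\qquad \operatorname{Cons}_{P_\infty}(\mathcal X_\infty)\simeq\lim\operatorname{Cons}_{P_a}(\mathcal X_a).$$
*Then $(\mathcal X_\infty,P_\infty)$ is exodromic, with exit-path category $\operatorname{colim}\Pi(\mathcal X_a,P_a)$. Both equivalences hold if $P_a=P_\infty$ and $\mathcal X_a=(\mathcal X_\infty)_{/U_a}$ for a diagram $U_\bullet$ with colimit $1$.*

5. **Künneth.** *If $P$ and $Q$ are noetherian, then $(\mathcal X\otimes\mathcal Y,P\times Q)$ is exodromic. Its category of constructible objects is $\operatorname{Cons}_P(\mathcal X)\otimes\operatorname{Cons}_Q(\mathcal Y)$, and its exit-path category is $\Pi(\mathcal X,P)\times\Pi(\mathcal Y,Q)$.*

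6. **Finiteness.** *Finiteness and compactness of exit-path categories are preserved in (1), in (3), and in (4) when $A$ is finite. In particular, they can be checked on the members of a finite open cover and their intersections.*

Section 5 deduces the version for stratified spaces [HPT, Theorems 0.3.1 and 5.1.7].

### Previous work

Exodromy for conical stratifications goes back to MacPherson and Treumann, and was developed by Lurie [HA, Appendix A], Lejay, and Porta–Teyssier [PT]. The axiomatic definition is due to Clausen–Jansen [CJ]. Versions of (1) and (4) appear in [CJ, J], and conical cases of (2), (3) and (5) appear in [PT].

The general theorem is due to [HPT]. I know of no other proof; the later papers [BH, HPT2] quote it from there. That proof obtains (1) from recollements of constructible categories and proper base change. It deduces (2) from (1) and the theory of étale geometric morphisms. For (3) it uses the Ragimov–Schlank reflection theorem, Cisinski's criterion for localizations, and a separate proof that the localization is idempotent complete. For (5) it uses two inductions over recollements.

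### What is new

The proof below uses no recollement of constructible categories, proper base change, reflection theorem or localization criterion. Three short lemmas about *models* (§3) give (1) and (3) directly and settle every question of idempotent completeness. A colimit computation gives (2), and one observation about a unit map gives (5). Parts (4) and (6) follow the plan of [HPT], with a join replacing the theory of exponentiable fibrations. The proof cites no result of [HPT], [CJ] or [PT].

There are two further results. The colimit in (4) is computed in $\mathrm{Cat}_\infty$, with no idempotent completion, even when the posets vary. And §6 gives a negative answer to [HPT, Question 3.0.2], which asks whether (5) holds for all posets.

## 2. Standard facts

Besides descent, Kan extensions and the adjoint functor theorem, we use four textbook facts. None concerns stratifications.

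**(A) Functor categories** [HTT, §§5.1.4–5.1.6]. The colimit-preserving functors $\mathcal S^C\to\mathcal S$ form the category of presheaves on $C$, with Yoneda embedding $c\mapsto\mathrm{ev}_c$. So each has the form $F\mapsto\operatorname{colim}_IFu$ for a right fibration $u:I\to C$. The bicontinuous ones are the retracts of evaluations. They form the idempotent completion $\widehat C$ of $C$, and evaluation $\mathcal S^C\to\mathcal S^{\widehat C}$ is an equivalence. For a poset, $\widehat P=P$.

**(B) Open and closed subtopoi** [HTT, §7.3.2]. A subterminal object $O\in\mathcal X$ defines the open subtopos $\mathcal X_{/O}$, with restriction $F\mapsto F\times O$. Its closed complement is the full subcategory of those $F$ with $F\times O\simeq O$, with restriction $F\mapsto F\amalg_{F\times O}O$. The two restrictions are jointly conservative [HA, A.5.11]. Slices and closed complements commute with base change [HTT, 6.3.5.8, 7.3.2.12].

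**(C) Monodromy** [HA, A.1.8, A.1.15]. Suppose the constant-object functor $\Gamma^*:\mathcal S\to\mathcal X$ preserves limits. Then every locally constant object is a pullback $1\times_{\Gamma^*B}\Gamma^*E$, for some map of spaces $E\to B$ and some map $1\to\Gamma^*B$.

**(D) Products** [HA, §4.8.1]. The product of topoi is their tensor product as presentable categories, and $\mathcal X\otimes\mathcal S^D\simeq\operatorname{Fun}(D,\mathcal X)$. The tensor product is functorial in colimit-preserving functors and in natural transformations between them.

## 3. Models

**Definition.** A *model* of a stratified topos $(\mathcal X,P)$ consists of a functor $\pi:C\to P$ and a fully faithful bicontinuous functor $e:\mathcal S^C\to\mathcal X$ with $e\pi^*\simeq s^*$.

We impose no condition on $\pi$ or on the image of $e$. So a model remains a model when the stratification is coarsened.

If some model has essential image $\operatorname{Cons}_P(\mathcal X)$, then $(\mathcal X,P)$ is exodromic by definition. Conversely, let $(\mathcal X,P)$ be exodromic and put $\Pi=\Pi(\mathcal X,P)$. By (A), precomposition with $s^*$ defines $\pi:\Pi\to P$, and evaluation is an equivalence $\operatorname{Cons}_P(\mathcal X)\simeq\mathcal S^\Pi$ that carries $s^*$ to $\pi^*$. Its inverse is the *canonical model*.

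We first realize $\mathcal X_Z$ as a full subcategory of $\mathcal X$. For $U\subset P$ open, write $1_U$ for its indicator functor in $\mathcal S^P$, and also for the image of that functor in any $P$-stratified topos. Let $Z=U\setminus V$. By (B), the closed complement of $1_V$ in $\mathcal X_{/1_U}$ is the full subcategory

$$\{F\in\mathcal X:\ F\times1_U\xrightarrow{\sim}F,\quad F\times1_V\xrightarrow{\sim}1_V\}.\tag{$*$}$$

Restriction to it is given by

$$r(F)=(F\times1_U)\amalg_{F\times1_V}1_V .$$

As a functor to $(*)$, $r$ preserves colimits, and it is the identity on $(*)$.

For $\mathcal S^C$ stratified by $\pi^*$, the subcategory $(*)$ consists of the functors that are empty outside $C_U$ and contractible on $C_V$. These are exactly the functors obtained from $C_Z$ by right Kan extension to $C_U$ followed by left Kan extension to $C$. Indeed, at each new object the indexing category of the Kan extension is empty. So $(*)$ is $\mathcal S^{C_Z}$, and $r$ is ordinary restriction.

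Taking $C=P$ and applying base change (B), we see that $(*)$ is $\mathcal X_Z$ for every $\mathcal X$, with $r(F)=F|_Z$.

**Lemma 1.** *A model $e:\mathcal S^C\to\mathcal X$ restricts to a model $e_Z:\mathcal S^{C_Z}\to\mathcal X_Z$, and $(eF)|_Z\simeq e_Z(F|_{C_Z})$ naturally in $F$.*

*Proof.* The functor $e$ preserves $1_U$, $1_V$, products and pushouts. So it respects the subcategories $(*)$ and commutes with $r$. Its restriction $e_Z$ to $(*)$ is fully faithful.

The subcategory $(*)$ is closed under nonempty limits and has terminal object $1_U$. Its colimits are obtained by applying $r$ to ambient colimits. Hence $e_Z$ is bicontinuous. The stratifications of $\mathcal S^{C_Z}$ and $\mathcal X_Z$ are likewise the restrictions of $\pi^*$ and $s^*$ to $(*)$, so $e_Z$ respects them. ∎

**Lemma 2.** *Let $e:\mathcal S^C\to\mathcal X$ be a model.*

*(a) The locally constant objects of $\mathcal X$ are exactly the objects $eF$ where $F$ inverts every arrow of $C$.*

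*(b) An object $eF$ is constructible if and only if $F$ inverts every vertical arrow.*

*Proof.* (a) We have $\Gamma^*K\simeq e\underline K$, where $\underline K$ is the constant functor. So $\Gamma^*$ preserves limits. By (C), a locally constant object has the form $1\times_{e\underline B}e\underline E$. By full faithfulness, the map $1\to e\underline B$ comes from a map $1\to\underline B$. The object is therefore $e(1\times_{\underline B}\underline E)$. A pullback of functors that invert every arrow again inverts every arrow.

Conversely, suppose $F$ inverts every arrow. Put $h^c=\operatorname{Map}(c,-)$. The map
$$\underline{F(c)}\times h^c\to F\times h^c,\qquad (x,\gamma)\mapsto(\gamma_*x,\gamma)$$
is an equivalence over $h^c$, and the $h^c$ cover $1$. So $F$ is locally constant in $\mathcal S^C$, and hence $eF$ is locally constant in $\mathcal X$.

(b) We have $(eF)|_p\simeq e_p(F|_{C_p})$. Apply (a) to the model $e_p$, which is fully faithful. ∎

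**Lemma 3.** *Let $(\mathcal X,P)$ be exodromic. Then $\Pi(\mathcal X,P)\to P$ is conservative. For any equivalence $\operatorname{Cons}_P(\mathcal X)\simeq\mathcal S^C$, the functor $c\mapsto\mathrm{ev}_c$ is an equivalence $C\to\Pi(\mathcal X,P)$.*

*Proof.* By Lemma 2(b) for the canonical model, every functor $\Pi(\mathcal X,P)\to\mathcal S$ inverts the vertical arrows. By Yoneda, these arrows are invertible.

By (A), $c\mapsto\mathrm{ev}_c$ is fully faithful, and every $x\in\Pi(\mathcal X,P)$ admits a retraction diagram $x\to\mathrm{ev}_c\to x$. Since $P$ is a poset, both arrows are vertical, hence invertible. ∎

## 4. Proof of the theorem

Put $C=\Pi(\mathcal X,P)$ and $D=\Pi(\mathcal Y,Q)$. Let $e:\mathcal S^C\to\mathcal X$ and $e':\mathcal S^D\to\mathcal Y$ be the canonical models. By Lemma 3, the functors $C\to P$ and $D\to Q$ are conservative.

### (1) Restriction

By Lemma 2(b), the model $e_Z$ takes constructible values.

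Conversely, let $G\in\mathcal X_Z$ be constructible, and regard it as an object of $\mathcal X$ through $(*)$. Its restriction to $\mathcal X_p$ is $G|_p$ for $p\in Z$, terminal for $p\in V$, and initial for $p\notin U$. So it is constructible in $\mathcal X$, say $G\simeq eF$. Then $G\simeq(eF)|_Z\simeq e_Z(F|_{C_Z})$.

Thus $e_Z$ has image $\operatorname{Cons}_Z(\mathcal X_Z)$, and Lemma 3 gives $\Pi(\mathcal X_Z,Z)\simeq C_Z$. By Lemma 1, restriction to $\mathcal X_Z$ corresponds to the inclusion $C_Z\subset C$. ∎

### (2) Functoriality

Regard $f^*$ as a functor $\mathcal S^D\to\mathcal S^C$. It preserves colimits and finite limits. Fix $c\in C$, let $q$ be its image under $C\to P\to Q$, and put $T=\mathrm{ev}_c\circ f^*$. We show that $T$ is an evaluation.

By (A), $T(F)=\operatorname{colim}_IFu$ for a right fibration $u:I\to D$. Let $U\subset Q$ be open. Since $f$ is stratified, $T(1_U)=1_U(q)$. The functor $(F\times1_U)u$ is the left Kan extension of $Fu|_{I_U}$. Hence, naturally in $F$,
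$$\operatorname{colim}_{I_U}Fu\ \simeq\ T(F\times1_U)\ \simeq\ T(F)\times1_U(q).$$

Taking $U=Q_{>q}$ and $F=1$ shows that $I_{Q_{>q}}$ is empty. Taking $U=Q_{\ge q}$ then gives $T(F)\simeq\operatorname{colim}_{I_q}Fu$. The category $I_q$ is a groupoid, because $I\to D\to Q$ is conservative. It is contractible, because $T(1)=1$. So $T\simeq\mathrm{ev}_d$ for some $d\in D$.

Limits in $\mathcal S^C$ are pointwise, so $f^*$ is bicontinuous. Therefore $x\mapsto x\circ f^*$ defines a functor $\Pi(f):C\to D$. This makes $\Pi$ a subfunctor of $\operatorname{Fun}(\operatorname{Cons}(-),\mathcal S)$, and the evaluation equivalence $\operatorname{Cons}\simeq\mathcal S^\Pi$ is natural by construction. ∎

### (3) Coarsening

The functor $e$ is also a model of $(\mathcal X,P')$, and its image $\operatorname{Cons}_P(\mathcal X)$ contains $\operatorname{Cons}_{P'}(\mathcal X)$. By Lemma 2(b), $\operatorname{Cons}_{P'}(\mathcal X)$ consists of the objects $eF$ such that $F$ inverts $W$. In other words, it is the image of the model
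$$\mathcal S^{C[W^{-1}]}\hookrightarrow\mathcal S^C\xrightarrow{\ e\ }\mathcal X$$
of $(\mathcal X,P')$. So $(\mathcal X,P')$ is exodromic, and Lemma 3 identifies $C\to\Pi(\mathcal X,P')$ with $C\to C[W^{-1}]$. ∎

### (4) Van Kampen

By (2), the categories $C_a=\Pi(\mathcal X_a,P_a)$ form a diagram, and
$$\operatorname{Cons}_{P_\infty}(\mathcal X_\infty)\simeq\lim\mathcal S^{C_a}\simeq\mathcal S^{\operatorname{colim}C_a}.$$

A functor into $\lim\mathcal X_a$ is bicontinuous if all its components are, since mapping spaces in a limit are limits of mapping spaces. The inclusion of the constructible objects and the stratification have components
$$\mathcal S^{\operatorname{colim}C_a}\to\mathcal S^{C_a}\to\mathcal X_a\qquad\text{and}\qquad\mathcal S^{P_\infty}\to\mathcal S^{P_a}\to\mathcal X_a .$$
These are bicontinuous. So $(\mathcal X_\infty,P_\infty)$ is exodromic, and Lemma 3 gives its exit-path category.

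In the case of slices, the first equivalence in (4) is descent. By (B), the $p$-th stratum of the slice over $U_a$ is the slice of $(\mathcal X_\infty)_p$ over $U_a|_p$. The objects $U_a|_p$ cover $1$, and local constancy can be checked on a cover. So an object is constructible exactly when its restrictions to all the $U_a$ are. This is the second equivalence. ∎

### (5) Künneth

A model has a left adjoint with invertible counit, and both adjoints preserve colimits. Tensoring preserves such adjunctions, so a tensor product of models is a model. Thus $e\otimes e':\mathcal S^{C\times D}\to\mathcal X\otimes\mathcal Y$ is a model, and it takes constructible values by Lemma 2(b). By Lemma 3, it remains to show that its image contains every constructible object.

We need the following familiar fact: *over a noetherian poset, a map that is invertible on every stratum is invertible.* Suppose such a map is not invertible. The objects $1_{\ge p}$ cover $1$, so there is a maximal $p$ for which it is not invertible over $1_{\ge p}$. By maximality it is invertible over $1_{>p}=\bigcup_{p'>p}1_{\ge p'}$. It is also invertible on the closed complement of $1_{>p}$ in $1_{\ge p}$, which is the $p$-th stratum. This contradicts (B).

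**Claim.** *Let $m:\mathcal S^E\to\mathcal Y'$ be any model and let $F\in\mathcal X\otimes\mathcal Y'$. If each restriction $F|_p\in\mathcal X_p\otimes\mathcal Y'$ lies in the image of $e_p\otimes m$, then $F$ lies in the image of $e\otimes m$.*

Let $\ell$ be left adjoint to $m$. The unit $F\to(\mathrm{id}\otimes m\ell)F$ commutes with restriction in the first factor, by (D). By hypothesis it is invertible on each $\mathcal X_p\otimes\mathcal Y'$. These are the strata of $\mathcal X\otimes\mathcal Y'$ over $P$, so the unit is invertible. Hence $F\simeq(\mathrm{id}\otimes m)G$ for some $G:E\to\mathcal X$.

Since $\mathrm{id}\otimes m$ is fully faithful, the hypothesis says that $G|_p:E\to\mathcal X_p$ factors through $e_p$. As $C_p$ is a groupoid, $G|_p$ takes locally constant values by Lemma 2(a). So $G$ takes constructible values and factors through $e$. This proves the Claim.

Now let $F\in\mathcal X\otimes\mathcal Y$ be constructible. By Lemma 2(a), its restriction to each stratum $\mathcal X_p\otimes\mathcal Y_q$ lies in the image of $e_p\otimes e'_q$. By the Claim, its restriction to each $\mathcal X\otimes\mathcal Y_q$ lies in the image of $e\otimes e'_q$. By the Claim with the factors exchanged, $F$ lies in the image of $e\otimes e'$. ∎

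### (6) Finiteness

Finite categories and compact categories are each closed under finite colimits. This proves the assertion about (4). For a finite cover by subterminal objects, the intersections form a finite diagram with colimit $1$, so (4) applies.

For (1) and (3), let $R$ be any poset and $Z=U\setminus V$ a locally closed subset. Consider the two functors $(\mathrm{Cat}_\infty)_{/R}\to\mathrm{Cat}_\infty$ given by
$$K\mapsto K_Z\qquad\text{and}\qquad K\mapsto K[\text{vertical}^{-1}].$$
We check that both preserve colimits.

Map $R\to[2]$ by sending $R\setminus U$, $Z$, $V$ to $0,1,2$. By definition of the join, a simplex of $\ast\star E\star\ast$ over $\sigma:[n]\to[2]$ is a map $\sigma^{-1}(1)\to E$. Hence
$$\operatorname{Map}(K_Z,E)\simeq\operatorname{Map}_{/[2]}(K,\ \ast\star E\star\ast),$$
which shows that the first functor preserves colimits. The second functor is the pushout of
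$$K\longleftarrow\coprod_{p\in R}K_p\longrightarrow\coprod_{p\in R}|K_p|,$$
where $|-|$ inverts all arrows. Each term preserves colimits in $K$, so the pushout does too.

Both functors send $\emptyset$, $[0]$ and $[1]$, with any map to $R$, to one of $\emptyset$, $[0]$, $[1]$. So they preserve finiteness. If $K$ lies over $R$ and is a retract of a finite category $K'$, then it is a retract over $R$ by means of $K'\to K\to R$. So they also preserve compactness. ∎

This completes the proof of the theorem.

## 5. Stratified spaces

A stratified space $X\to P$ is called exodromic if $(\operatorname{Sh}^{\mathrm{hyp}}(X),P)$ is. To specialize (1)–(4) and (6) to spaces, we need the identifications
$$\operatorname{Sh}^{\mathrm{hyp}}(X)_Z\simeq\operatorname{Sh}^{\mathrm{hyp}}(X_Z),\qquad\operatorname{Sh}^{\mathrm{hyp}}(X)_{/E}\simeq\operatorname{Sh}^{\mathrm{hyp}}(E),$$
where $Z=U\setminus V$ is locally closed and $E\to X$ is a local homeomorphism.

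Let $\mathcal A$ be either the subcategory $(*)$ of $\operatorname{Sh}(X)$ defined by the open sets $X_V\subset X_U$, or the slice $\operatorname{Sh}(X)_{/E}$. These are $\operatorname{Sh}(X_Z)$ [HTT, 7.3.2.10] and $\operatorname{Sh}(E)$ respectively.

Hypercompletion on $\operatorname{Sh}(X)$ is left exact and fixes sheaves of sets. So it induces a reflection of $\mathcal A$ onto the left-hand side of the desired identification. This reflection inverts exactly the maps of $\mathcal A$ that are ∞-connective in $\operatorname{Sh}(X)$.

A map is ∞-connective when it and all its iterated diagonals are effective epimorphisms. The functor $\mathcal A\to\operatorname{Sh}(X)$ is conservative and preserves pullbacks and geometric realizations, so it preserves and reflects this property. The reflection is therefore the hypercompletion of $\mathcal A$, as required.

Open covers and semisimplicial étale hypercovers give diagrams with colimit $1$ in $\operatorname{Sh}^{\mathrm{hyp}}(X)$, as one sees on stalks. So (4) applies to them, and [HPT, Theorems 0.3.1 and 5.1.7] follow.

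## 6. Complements

Nothing in this section is used above.

**Proposition.** *There are exodromic stratified topoi $(\mathcal X,\mathbb N)$ and $(\mathcal Y,\ast)$ whose product is not exodromic.*

*Proof.* Let $X\subset\ell^2$ be the subspace of finitely supported real sequences $(x_1,x_2,\dots)$. Stratify it by the last nonzero index, with $X_0=\{0\}$. The strata $X_n$ are manifolds.

The stratum $X_n$ has an open neighbourhood $X_n\times N_n$, where $N_n\subset X$ consists of the sequences whose first $n$ entries vanish. The normed space $N_n$ is the open cone on its unit sphere, with the cone topology of [PT, §2.1]. So the stratification is conical.

A conically stratified space with locally weakly contractible strata is exodromic ([PT]; see [HPT, Example 2.2.13]). Put $\mathcal X=\mathcal Y=\operatorname{Sh}^{\mathrm{hyp}}(X)$. Then $(\mathcal X,\mathbb N)$ is exodromic, and so is $(\mathcal Y,\ast)$ by (3).

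We now adapt an argument of Isbell [I, Theorem 2]. Fix $a\in\ell^2\setminus X$. Let $O$ be the subterminal object of $\mathcal X\otimes\mathcal Y$ given by the union of the open rectangles $A\times B$ with $\overline A\cap\overline{B+a}=\emptyset$, where closures are taken in $\ell^2$.

These rectangles cover the space $X\times X$, because $x\ne y+a$ for all $x,y\in X$. Since $X_n$ is locally compact Hausdorff, $\operatorname{Sh}(X_n)\otimes\operatorname{Sh}(X)\simeq\operatorname{Sh}(X_n\times X)$ [HTT, 7.3.1.11]. Pulling back from this topos shows that $O$ is terminal on every stratum $\mathcal X_n\otimes\mathcal Y$. In particular, $O$ is constructible. If the product were exodromic, Lemma 1 for its canonical model would force $O=1$.

Let $\mathbb B$ be the complete Boolean algebra of regular open subsets of $\ell^2$. Since $X$ and $X+a$ are dense, the assignments
$$A\mapsto\operatorname{int}\overline A,\qquad B\mapsto\operatorname{int}\overline{B+a}$$
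are frame homomorphisms from the open sets of $X$ to $\mathbb B$. Together they define a geometric morphism $\operatorname{Sh}^{\mathrm{hyp}}(\mathbb B)\to\mathcal X\otimes\mathcal Y$. It pulls each of our rectangles, and hence $O$, back to $0$. Since $0\ne1$ in $\mathbb B$, we have $O\ne1$. ∎

**Two remarks on [HPT].**

1. The proof of the Künneth formula there invokes Lemma 4.1.8(4). That lemma says that a left exact functor of recollements is an equivalence if it is one on the open and closed parts. This also requires compatibility with the gluing functors, as the restriction $\mathcal S^{[1]}\to\mathcal S\times\mathcal S$ shows. Our proof of (5) avoids the issue.

2. Lemma 3.6.3 there, on finite covers, is worded for arbitrary objects $U_i$. It should be read for open covers, as in Theorem 0.3.1 there and in (6) here. Indeed, $\mathcal S_{/B(\mathbb Z/2)}$ is covered by a single object whose slice is $\mathcal S$, but $B(\mathbb Z/2)$ is not compact.
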